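\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Sph{\mathbb{S}^{n-1}}
\newcommand\Ball{\mathbb{B}}
\newcommand\A{\mathbf{A}}
\newcommand\LL{\mathcal{L}}
\newcommand\CC{\mathcal{C}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Strichartz estimates via angular smoothing]
{Strichartz estimates in critical electromagnetic fields\\ via angular smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the global Strichartz estimates of Jia and Zhang for
Schr\"odinger operators on $\R^n$, $n\geq3$, with a transversal magnetic
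potential of degree $-1$ and an electric potential of degree $-2$. Such an
operator can be treated as a perturbation of the Laplacian, because the
perturbation costs one angular derivative and a positive commutator recovers
half of it on each side. The proof rests on the free Strichartz estimates and the
$L^p$-boundedness of the Hilbert transform, and needs no information on the
kernel of the propagator. It also gives the inhomogeneous estimate at the double
endpoint, and allows Lipschitz magnetic and bounded electric coefficients.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{120mm}
{\small {\bf Key Words:} Strichartz estimates, critical electromagnetic
potentials, angular smoothing, positive commutators}\\
{\small {\bf AMS Classification:} 35Q41, 35B45, 42B37.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction and main results}

\subsection{The setting and motivation}

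Let $n\geq3$, and write $r=|x|$ and $\hat x=x/|x|$. This paper concerns the
electromagnetic Hamiltonian
\begin{equation}\label{def:L}
\LL=\LL_{\A,a}=\Big(i\nabla+\frac{\A(\hat x)}{|x|}\Big)^2+\frac{a(\hat x)}{|x|^2}
\end{equation}
on $\R^n$, whose coefficients satisfy
\begin{equation}\label{hyp:coef}
\A\in W^{1,\infty}(\Sph;\R^n),\qquad \A(\hat x)\cdot\hat x=0,\qquad
a\in L^\infty(\Sph;\R).
\end{equation}
The associated angular operator
\begin{equation}\label{def:P}
P=P_{\A,a}=(i\nabla_{\Sph}+\A)^2+a+(n-2)^2/4
\end{equation}
has form domain $H^1(\Sph)$ and discrete spectrum. We assume that $P$ is strictly
positive, and denote its lowest eigenvalue by $\nu_0^2$, with $\nu_0>0$. As usual,
$\LL$ is the Friedrichs extension from $C_c^\infty(\R^n\setminus\{0\})$.

Both potentials in \eqref{def:L} scale like the Laplacian. For $\A=0$, Strichartz
estimates are due to Burq, Planchon, Stalker and Tahvildar-Zadeh
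\cite{BPST1,BPST2}, who combined a smoothing estimate with Duhamel's formula in
the manner of Rodnianski and Schlag \cite{RS}. Magnetic versions of this argument
were developed by Erdo\u gan, Goldberg and Schlag \cite{EGS} and by D'Ancona,
Fanelli, Vega and Visciglia \cite{DFVV}. They require slightly more decay than
$|x|^{-1}$, and so do not cover \eqref{def:L}. In the plane, the critical case
follows from the dispersive estimate of Fanelli, Felli, Fontelos and Primo
\cite{FFFP}.

For $n\geq3$ and smooth $\A,a$, the problem was solved by Jia and Zhang
\cite{JZ1}. Since the magnetic term is of long range, they set perturbation
theory aside and estimated the kernel of $e^{it\LL}$ in cones. Their proof uses
Bessel functions, parametrices for the wave group of $P$, stationary phase, heat
kernel bounds and a Littlewood--Paley theory for $\LL$. Our purpose is to show
that a perturbation argument does work, and that it needs none of these tools.

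\subsection{Main results}

For $s\geq0$, the admissible pairs at $\dot H^s$-level form the set
\begin{equation}\label{def:adm}
\Lambda_s=\big\{(q,p)\in[2,\infty]^2:\ 2/q+n/p=n/2-s\big\}.
\end{equation}
In particular $2\leq p\leq\frac{2n}{n-2}$ on $\Lambda_0$. Put $\LL_0=-\Delta$.
We recall the free estimates of Keel and Tao \cite{KT}: if
$(q,p),(\tilde q,\tilde p)\in\Lambda_0$ and $v$ solves
$\partial_tv=i\LL_0v+F$ on an interval $I\ni t_0$, then
\begin{equation}\label{est:KT}
\|v\|_{L^q(I;L^p)}\leq C\big(\|v(t_0)\|_{L^2}
+\|F\|_{L^{\tilde q'}(I;L^{\tilde p'})}\big),
\end{equation}
with $C$ independent of $I$ and $t_0$. Here primes denote conjugate exponents,
and $q=\tilde q=2$ is allowed. Our first result says that $\LL$ obeys the same
estimates.

\begin{theorem}[Strichartz estimates]\label{thm:main}
Let $n\geq3$, let $\A,a$ satisfy \eqref{hyp:coef}, and suppose that $P_{\A,a}$ is
strictly positive. Then, for all $(q,p),(\tilde q,\tilde p)\in\Lambda_0$,
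\begin{equation}\label{est:hom}
\|e^{it\LL}u_0\|_{L^q(\R;L^p(\R^n))}\leq C\|u_0\|_{L^2(\R^n)}
\end{equation}
and
\begin{equation}\label{est:inhom}
\Big\|\int_0^te^{i(t-\tau)\LL}F(\tau)\,d\tau\Big\|_{L^q(\R;L^p(\R^n))}
\leq C\|F\|_{L^{\tilde q'}(\R;L^{\tilde p'}(\R^n))}.
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{JZ1}, in which $\A$ and $a$ are smooth and the
double endpoint $q=\tilde q=2$ of \eqref{est:inhom} is left open.
\end{remark}

The proof is guided by three observations.

\begin{itemize}
\item By transversality, $\LL-\LL_0=r^{-2}W$, where $W$ is a first order operator
\emph{on the sphere}. It is therefore enough to control half an angular
derivative of $r^{-1}u$ in $L^2_{t,x}$.

\item Classically, this amounts to integrating $|x\wedge\xi|/|x|^2$ along a
trajectory. Up to a constant, that is the angular speed of the particle, and the
angle it has swept out is measured by $\arctan(x\cdot\xi/|x\wedge\xi|)$. We thus
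commute the equation with $\arctan(D/B)$, where $D$ generates the dilations and
$B$ is an angular operator.

\item To reach the endpoints we need, for the free equation only, a multiplier
that is bounded on $L^p$. We build $B$ from the rotations in one coordinate plane
at a time. The multiplier is then an average of Hilbert transforms along
logarithmic spirals.
\end{itemize}

For completeness we also recover the second theorem of \cite{JZ1}. Write
$\|f\|_{\dot H^s_{\A,a}}=\|\LL^{s/2}f\|_{L^2}$, and set
\begin{equation}\label{def:alpha}
\alpha=\nu_0-\frac{n-2}2,\qquad
p(\alpha)=\begin{cases}\infty,&\alpha\geq0,\\ n/|\alpha|,&\alpha<0.\end{cases}
\end{equation}

\begin{theorem}[Strichartz estimates at $\dot H^s$-level]\label{thm:Hs}
Under the assumptions of Theorem \ref{thm:main}, let $s\geq0$ and
$(q,p)\in\Lambda_s$. If $p<p(\alpha)$, then
\begin{equation}\label{est:Hs}
\|e^{it\LL}u_0\|_{L^q(\R;L^p(\R^n))}\leq C\|u_0\|_{\dot H^s_{\A,a}}.
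\end{equation}
If $\alpha<0$ and $p\geq p(\alpha)$, then \eqref{est:Hs} is false.
\end{theorem}

\subsection{Links to previous works}

Several parts of the argument have precedents. The passage from smoothing to
Strichartz estimates is that of \cite{RS,BPST1}. Using Duhamel's formula twice to
reach the double endpoint follows Bouclet and Mizutani \cite{BM}. The gain of half
an angular derivative for the homogeneous free equation goes back to Hoshiro
\cite{Ho} and Sugimoto \cite{Su}; see also \cite{BS}, and the computation on each
angular mode in \cite{BPST1}.

Bounded analytic functions of $D$ were used as multipliers by Soffer \cite{So},
who worked with $\tanh(D/R)$. The multiplier $\arctan(D/\nu)$, with $\nu$ the
total angular momentum, is used by Qi \cite[Appendix E.4]{Qi} to prove angular
smoothing in a different problem. What we add is the choice of $B$ that makes the
multiplier an average of one-dimensional singular integrals (Lemma \ref{lem:Lp},
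a variant of the method of rotations \cite{CZ}), the resulting mixed estimate
(Proposition \ref{prop:free}), and the application to \eqref{def:L}. The mixed
estimate takes the place that an inequality of Ionescu and Kenig \cite{IK} has in
\cite{DFVV}.

Among related recent works, \cite{JZ2} extends the parametrix method to wave
equations on cones, \cite{DGZ} proves $L^p$-bounds for the wave operators of
\eqref{def:L} in the plane, and \cite{CDXZ} treats the long-range Dirac--Coulomb
equation by gauge transformations and localization in angular momentum. Unlike
the kernel constructions of \cite{JZ1,JZ2}, our method gives no pointwise decay.

\subsection{Structure of the paper}

The multiplier is constructed in Section \ref{sec:mult}, and it yields two
smoothing estimates in Section \ref{sec:smooth}. These are combined in Section
\ref{sec:main} to prove Theorem \ref{thm:main}. Section \ref{sec:Hs} deduces
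Theorem \ref{thm:Hs}.

Implicit constants depend only on $n,\A,a$ and the exponents, never on a time
interval. The inner product $\langle\cdot,\cdot\rangle$ of $L^2(\R^n)$ is linear in
the first variable, and the same symbol denotes the pairing between
$H^1=H^1(\R^n)$ and $H^{-1}$. Operators on $\Sph$ act on functions on $\R^n$
through the variable $\hat x$.

\section{Construction of the multiplier}\label{sec:mult}

In this section we diagonalize the quadratic form of $\LL$, estimate the
perturbation, and construct the multiplier. Everything applies in particular to
$\LL_0$, whose angular operator is $P_0=-\Delta_{\Sph}+(n-2)^2/4$.

\subsection{The quadratic form}

Since $\A,a$ are bounded and $P\geq\nu_0^2>0$, the norm $\|P^{1/2}\phi\|_{L^2}$ is
equivalent to that of $H^1(\Sph)$. Together with interpolation, this gives
\begin{equation}\label{eq:equiv}
\|P^{\theta}\phi\|_{L^2(\Sph)}\sim\|P_0^{\theta}\phi\|_{L^2(\Sph)},\qquad
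\theta=\tfrac12,\ \tfrac14.
\end{equation}
Let $Q$ be the sesquilinear form of $\LL$. For
$u\in C_c^\infty(\R^n\setminus\{0\})$ put
$h(\rho,\hat x)=e^{(n-2)\rho/2}u(e^\rho\hat x)$. Then
\[
\int_0^\infty|\partial_ru|^2r^{n-1}dr
=\int_\R\Big|\partial_\rho h-\frac{n-2}2h\Big|^2d\rho
=\int_\R\Big(|\partial_\rho h|^2+\frac{(n-2)^2}4|h|^2\Big)d\rho .
\]
As $\A$ has no radial component, it follows that
\begin{equation}\label{eq:Qlog}
Q(u,u)=\int_\R\Big(\|\partial_\rho h\|_{L^2(\Sph)}^2
+\|P^{1/2}h\|_{L^2(\Sph)}^2\Big)d\rho\ \geq\ \nu_0^2\|r^{-1}u\|_{L^2}^2.
\end{equation}
Comparing with the same formula for $\LL_0$ and using \eqref{eq:equiv}, we get
$Q(u,u)\sim\|\nabla u\|_{L^2}^2$. Because $n\geq3$, the space
$C_c^\infty(\R^n\setminus\{0\})$ is dense in $H^1$. Hence the form domain of $\LL$
is $H^1$, the operator $\LL:H^1\to H^{-1}$ is bounded, and \eqref{eq:Qlog} holds on
$H^1$.

Let $\{\psi_k\}_{k\geq0}$ be any orthonormal basis of eigenfunctions,
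$P\psi_k=\nu_k^2\psi_k$ with $\nu_0\leq\nu_1\leq\cdots$. For $u\in H^1$ and
$\im z\in\{0,-1\}$, define the Mellin transform
\[
\tilde u_k(z)=\frac1{\sqrt{2\pi}}\int_\R\int_{\Sph}
e^{-iz\rho}e^{n\rho/2}u(e^\rho\hat x)\overline{\psi_k(\hat x)}\,d\hat x\,d\rho,
\]
understood on each of the two lines as the Fourier transform of an $L^2$
function of $\rho$. Plancherel's theorem and \eqref{eq:Qlog} give
\begin{gather}
\|u\|_{L^2}^2=\sum_k\int_\R|\tilde u_k(\xi)|^2d\xi,\qquad
\|r^{-1}u\|_{L^2}^2=\sum_k\int_\R|\tilde u_k(\xi-i)|^2d\xi,\label{eq:Planch}\\
Q(u,v)=\sum_k\int_\R(\xi^2+\nu_k^2)\,\tilde u_k(\xi-i)\,
\overline{\tilde v_k(\xi-i)}\,d\xi.\label{eq:Q}
\end{gather}
Our smoothing norm is $\|u\|_X=\|r^{-1}P_0^{1/4}u\|_{L^2(\R^n)}$. By
\eqref{eq:equiv},
\begin{equation}\label{eq:X}
\|u\|_X^2\sim\|r^{-1}P^{1/4}u\|_{L^2}^2
=\sum_k\nu_k\int_\R|\tilde u_k(\xi-i)|^2d\xi\lesssim\|u\|_{H^1}^2.
\end{equation}

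\begin{lemma}[The perturbation]\label{lem:V}
Let $V=\LL-\LL_0$. Then
\[
|\langle Vu,v\rangle|\lesssim\|u\|_X\|v\|_X,\qquad u,v\in H^1.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Qlog}, $V=r^{-2}W$, where
\[
W=P-P_0=2i\A\cdot\nabla_{\Sph}+i\,\mathrm{div}_{\Sph}\A+|\A|^2+a.
\]
This operator is symmetric and bounded from $H^1(\Sph)$ to $L^2(\Sph)$. By duality
it is bounded from $L^2(\Sph)$ to $H^{-1}(\Sph)$, and by interpolation from
$H^{1/2}(\Sph)$ to $H^{-1/2}(\Sph)$. Therefore
\[
|\langle Vu,v\rangle|\lesssim\int_0^\infty
\|P_0^{1/4}u(r\,\cdot)\|_{L^2(\Sph)}\|P_0^{1/4}v(r\,\cdot)\|_{L^2(\Sph)}\,r^{n-3}dr,
\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{The multiplier and its commutator}

Let $B$ be an operator on the sphere of the form
\begin{equation}\label{def:B}
B\psi_k=b_k\psi_k,\qquad 2\leq b_k\leq2+\nu_k,
\end{equation}
and let $\delta_\sigma u(x)=e^{n\sigma/2}u(e^\sigma x)$. For
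$u\in C_c^\infty(\R^n\setminus\{0\})$ define
\begin{equation}\label{def:M}
M_Bu=\lim_{\eps\to0}M_B^\eps u,\qquad
M_B^\eps u=\int_{|\sigma|>\eps}e^{-|\sigma|B}\delta_\sigma u\,\frac{d\sigma}{2i\sigma}.
\end{equation}
The integral and the limit converge in $H^1$. Indeed, for $\sigma>0$ we have
$\|\delta_\sigma u-\delta_{-\sigma}u\|_{H^1}\leq C_u\sigma e^\sigma$, while
$\|e^{-\sigma B}\|_{H^1\to H^1}\lesssim e^{-2\sigma}$ by \eqref{eq:Planch} and
\eqref{eq:Q}.

\begin{proposition}[Positive commutator]\label{prop:M}
The operator $M_B$ extends to a bounded self-adjoint operator on $L^2$ which is
also bounded on $H^1$. For $u\in H^1$ we have $\|M_Bu\|_X\lesssim\|u\|_X$ and
\begin{equation}\label{est:pos}
\im Q(u,M_Bu)\gtrsim\|r^{-1}B^{1/2}u\|_{L^2}^2.
\end{equation}
\end{proposition}

\begin{proof}
The dilation $\delta_\sigma$ multiplies $\tilde u_k(z)$ by $e^{i\sigma z}$. So, on
both lines $\im z=0,-1$, the operator $M_B$ multiplies $\tilde u_k(z)$ by
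\[
m_k(z)=\int_0^\infty e^{-b_k\sigma}\,\frac{\sin(\sigma z)}\sigma\,d\sigma
=\arctan\frac z{b_k}=\frac1{2i}\log\frac{b_k+iz}{b_k-iz}.
\]
This function is real on $\R$. Since $b_k\geq2$, on both lines we have
$|\re m_k|\leq\pi/2$ and $|\im m_k|\leq\frac12\log3$. The self-adjointness and the
three bounds now follow from \eqref{eq:Planch}--\eqref{eq:X}, and the multiplier
formula extends to all $u\in H^1$.

Using $-\log(1-y)\geq y$ and then $b_k+1\leq(1+3/\nu_0)\nu_k$, we find
\[
-\im m_k(\xi-i)=\frac14\log\frac{\xi^2+(b_k+1)^2}{\xi^2+(b_k-1)^2}
\geq\frac{b_k}{\xi^2+(b_k+1)^2}\gtrsim\frac{b_k}{\xi^2+\nu_k^2}.
\]
Inserting this in \eqref{eq:Q} gives
$\im Q(u,M_Bu)\gtrsim\sum_kb_k\int_\R|\tilde u_k(\xi-i)|^2d\xi$, which is
\eqref{est:pos}.
\end{proof}

\subsection{The multipliers for the free operator}

For $1\leq j<l\leq n$ let
\[
\Omega_{jl}=-i(x_j\partial_l-x_l\partial_j),\qquad B_{jl}=2+|\Omega_{jl}|.
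\]
Each $\Omega_{jl}$ is self-adjoint and commutes with $P_0$, and
$\sum_{j<l}\Omega_{jl}^2=-\Delta_{\Sph}$. Hence $|\Omega_{jl}|\leq P_0^{1/2}$, so
$B_{jl}$ has the form \eqref{def:B} for the free operator, in a joint eigenbasis
of $P_0$ and $\Omega_{jl}$. Moreover, as quadratic forms,
\begin{equation}\label{est:sumB}
P_0^{1/2}=\Big(\sum_{j<l}\Omega_{jl}^2+\frac{(n-2)^2}4\Big)P_0^{-1/2}
\leq\sum_{j<l}|\Omega_{jl}|+\frac{n-2}2\leq\sum_{j<l}B_{jl}.
\end{equation}

\begin{lemma}[$L^p$-boundedness]\label{lem:Lp}
If $B=B_{jl}$ and $2\leq p\leq\frac{2n}{n-2}$, then
$\|M_Bu\|_{L^p}\lesssim\|u\|_{L^p}$ for all $u\in H^1$.
\end{lemma}

\begin{proof}
Since $H^1\subset L^p$, it suffices to prove the bound for $M_B^\eps u$ with
$u\in C_c^\infty(\R^n\setminus\{0\})$, uniformly in $0<\eps<1$. We have
$e^{i\varphi\Omega_{jl}}u=u\circ R_\varphi$, where $R_\varphi$ is the rotation by
the angle $\varphi$ in the $(x_j,x_l)$-plane. The identity
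$e^{-|\lambda|}=\int_\R e^{iy\lambda}\frac{dy}{\pi(1+y^2)}$, applied to
$\lambda=\sigma\Omega_{jl}$, therefore gives
\[
M_B^\eps u=\int_\R T_yu\,\frac{dy}{\pi(1+y^2)},\qquad
T_yu(x)=\int_{|\sigma|>\eps}e^{-2|\sigma|+n\sigma/2}\,
u(e^\sigma R_{y\sigma}x)\,\frac{d\sigma}{2i\sigma}.
\]
Put $J_yu(\rho,\hat x)=e^{n\rho/p}u(e^\rho R_{y\rho}\hat x)$. Rotations preserve the
measure of the sphere, so $J_y$ is an isometry from $L^p(\R^n)$ to
$L^p(\R\times\Sph)$. With $\kappa=n/2-n/p\in[0,1]$,
\[
J_yT_yu(\rho,\hat x)=\int_{|\sigma|>\eps}
\frac{e^{-2|\sigma|+\kappa\sigma}}{2i\sigma}\,J_yu(\rho+\sigma,\hat x)\,d\sigma.
\]
The kernel does not depend on $y$, and it differs from
$(2i\sigma)^{-1}\mathbf 1_{\eps<|\sigma|<1}$ by a function whose $L^1(\R)$ norm is
bounded uniformly in $\eps$. The truncated Hilbert transforms are uniformly
bounded on $L^p(\R)$ for $1<p<\infty$ \cite[Chapter II]{St}. Hence
$\|T_yu\|_{L^p}\lesssim\|u\|_{L^p}$ uniformly in $y$ and $\eps$, and the lemma
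follows by integrating in $y$.
\end{proof}

\section{Angular smoothing estimates}\label{sec:smooth}

In this section we integrate \eqref{est:pos} in time, once for $\LL_0$ and once
for $\LL$. Let $I$ be a compact interval, and write
\[
\CC(I)=C(I;H^1)\cap C^1(I;H^{-1}),\qquad
\|u\|_{L^2X}^2=\int_I\|u(t)\|_X^2\,dt.
\]
All time norms are taken over $I$. By \eqref{eq:X}, $\|u\|_{L^2X}$ is finite for
$u\in\CC(I)$.

Suppose that $u\in\CC(I)$ solves $\partial_tu=i\LL u+F$. Since $M_B$ is
self-adjoint on $L^2$ and bounded on $H^1$, we may differentiate:
\[
\frac d{dt}\langle u,M_Bu\rangle=2\re\langle\partial_tu,M_Bu\rangle
=-2\im Q(u,M_Bu)+2\re\langle F,M_Bu\rangle.
\]
Integrating over $I$ and using Proposition \ref{prop:M}, we obtain
\begin{equation}\label{est:comm}
\|r^{-1}B^{1/2}u\|_{L^2L^2}^2\lesssim\|u\|_{L^\infty L^2}^2
+\int_I|\langle F,M_Bu\rangle|\,dt.
\end{equation}

\begin{proposition}[The free equation]\label{prop:free}
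Let $(q,p)\in\Lambda_0$, $t_0\in I$ and $F\in C_c^\infty(\R^{1+n})$. If
$v\in\CC(I)$ solves $\partial_tv=i\LL_0v+F$, then
\[
\|v\|_{L^2X}\lesssim\|v(t_0)\|_{L^2}+\|F\|_{L^{q'}L^{p'}}.
\]
\end{proposition}

\begin{proof}
Apply \eqref{est:comm} to $\LL_0$ with $B=B_{jl}$, and sum over $j<l$. By
\eqref{est:sumB}, H\"older's inequality and Lemma \ref{lem:Lp},
\[
\|v\|_{L^2X}^2\lesssim\|v\|_{L^\infty L^2}^2+\|F\|_{L^{q'}L^{p'}}\|v\|_{L^qL^p}.
\]
Both norms of $v$ on the right are controlled by \eqref{est:KT}.
\end{proof}

\begin{proposition}[The perturbed equation]\label{prop:pert}
Let $0\in I$, and let $v,w\in\CC(I)$ satisfy $\partial_tw=i\LL w+iVv$ and
$w(0)=0$. Then $\|w\|_{L^2X}\lesssim\|v\|_{L^2X}$.
\end{proposition}

\begin{proof}
We have $\frac d{dt}\|w\|_{L^2}^2=2\re\langle iVv,w\rangle$, so Lemma \ref{lem:V}
gives
\[
\|w\|_{L^\infty L^2}^2\lesssim\|v\|_{L^2X}\|w\|_{L^2X}.
\]
Now apply \eqref{est:comm} with $B=2+P^{1/2}$. By \eqref{eq:X}, Lemma \ref{lem:V}
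and the bound $\|M_Bw\|_X\lesssim\|w\|_X$,
\[
\|w\|_{L^2X}^2\lesssim\|w\|_{L^\infty L^2}^2+\int_I|\langle Vv,M_Bw\rangle|\,dt
\lesssim\|v\|_{L^2X}\|w\|_{L^2X}.
\]
Since $\|w\|_{L^2X}$ is finite, the claim follows.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:main}

In this section we prove \eqref{est:hom} and \eqref{est:inhom} together. Let
$u_0\in H^1$ and $F\in C_c^\infty(\R^{1+n})$, and put
\[
N=\|u_0\|_{L^2}+\|F\|_{L^{\tilde q'}(\R;L^{\tilde p'})}.
\]
Fix $T\neq0$ and let $I$ be the compact interval with endpoints $0$ and $T$. Set
\[
u(t)=e^{it\LL}u_0+\int_0^te^{i(t-\tau)\LL}F(\tau)\,d\tau,
\]
and define $v$ by the same formula with $\LL_0$ in place of $\LL$. Both operators
have form domain $H^1$, so $u,v\in\CC(I)$ by the spectral theorem. The difference
$w=u-v$ vanishes at $t=0$, and its equation can be written in two ways:
\begin{equation}\label{eq:w}
\partial_tw=i\LL w+iVv=i\LL_0w+iVu.
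\end{equation}
The first form, with Propositions \ref{prop:pert} and \ref{prop:free}, gives
\begin{equation}\label{est:uX}
\|u\|_{L^2X}\leq\|v\|_{L^2X}+\|w\|_{L^2X}\lesssim\|v\|_{L^2X}\lesssim N.
\end{equation}

We use the second form by duality. Given $G\in C_c^\infty(\R^{1+n})$, let
$\zeta\in\CC(I)$ solve $\partial_t\zeta=i\LL_0\zeta+G$ with $\zeta(T)=0$. Then
\[
\frac d{dt}\langle w,\zeta\rangle=i\langle Vu,\zeta\rangle+\langle w,G\rangle,
\]
and $\langle w,\zeta\rangle$ vanishes at both ends of $I$. By Lemma \ref{lem:V},
\eqref{est:uX} and Proposition \ref{prop:free},
\[
\Big|\int_I\langle w,G\rangle\,dt\Big|=\Big|\int_I\langle Vu,\zeta\rangle\,dt\Big|
\lesssim\|u\|_{L^2X}\|\zeta\|_{L^2X}\lesssim N\|G\|_{L^{q'}(I;L^{p'})}.
\]
Thus $\|w\|_{L^q(I;L^p)}\lesssim N$. The same bound holds for $v$ by
\eqref{est:KT}, and hence for $u$. Letting $T\to\pm\infty$, we conclude that
$\|u\|_{L^q(\R;L^p)}\lesssim N$.

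General $u_0$ and $F$ follow by density. Here the Duhamel integral is defined in
$H^{-1}$, where it depends continuously on $F$ because
$L^{\tilde p'}\subset H^{-1}$. This completes the proof of Theorem
\ref{thm:main}.\qed

\section{The proof of Theorem \ref{thm:Hs}}\label{sec:Hs}

In this section we deduce Theorem \ref{thm:Hs} from \eqref{est:hom} by means of an
elliptic estimate.

\begin{lemma}[Bernstein-type inequality]\label{lem:Bern}
Let $2\leq p_0\leq p<p(\alpha)$. There is an integer $K$ such that, for all
$\lambda>0$ and all $g$ in the domain of every power of $\LL$,
\begin{equation}\label{est:Bern}
\|g\|_{L^p}\lesssim\lambda^{\frac n{p_0}-\frac np}
\sum_{k=0}^K\|(\lambda^{-2}\LL)^kg\|_{L^{p_0}}.
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $\lambda=1$. We write $\Ball(x,d)$ for the ball with centre
$x$ and radius $d$, and $\Ball_R=\Ball(0,R)$.

{\bf Step 1: interior regularity.} For $x\neq0$ and $d=\frac12\min\{1,|x|\}$,
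\begin{equation}\label{est:int}
|g(x)|\lesssim d^{-n/2}\sum_{k=0}^n\|\LL^kg\|_{L^2(\Ball(x,d))}.
\end{equation}
To see this, rescale $\Ball(x,d)$ to the unit ball. Then $d^2\LL$ becomes
$L=-\Delta+b\cdot\nabla+c$, with $b$ and $c$ bounded uniformly in $x$.
Caccioppoli's inequality bounds the $H^1$ norms of $L^kg$, $k<n$, on a smaller
ball by $\sum_{k\leq n}\|L^kg\|_{L^2(\Ball_1)}$. Next, for $R'<R<1$ and
$\frac1{m_1}=\frac1m-\frac1{2n}\geq0$, a cutoff and Young's inequality for the
Newtonian kernel give
\[
\|h\|_{W^{1,m_1}(\Ball_{R'})}\lesssim\|h\|_{W^{1,m}(\Ball_R)}+\|Lh\|_{L^m(\Ball_R)}.
\]
Applied to the functions $h=L^kg$, this leads from $m=2$ to $m=\infty$ in $n$
steps. Scaling back and using $d\leq1$ proves \eqref{est:int}.

{\bf Step 2: a weighted bound at the origin.} For every $\mu<1+\nu_0$ there is an
integer $K_\mu$ such that
\begin{equation}\label{est:weight}
\|r^{-\mu}g\|_{L^2(\Ball_2)}\lesssim\sum_{k=0}^{K_\mu}\|\LL^kg\|_{L^2(\Ball_2)}.
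\end{equation}
Indeed, if $\omega$ is real, Lipschitz and compactly supported, then
\eqref{eq:Qlog} and the product rule give
\[
\nu_0^2\|r^{-1}\omega g\|_{L^2}^2\leq Q(\omega g,\omega g)
=\re\langle\LL g,\omega^2g\rangle+\|g\nabla\omega\|_{L^2}^2.
\]
Let $1\leq\mu<1+\nu_0$ and take $\omega=\chi\cdot(r+\eps)^{1-\mu}$, where
$\chi\in C_c^\infty(\Ball_2;[0,1])$ equals $1$ on $\Ball_1$. We have
$|\nabla\omega|\leq(\mu-1)r^{-1}\omega$ on $\Ball_1$ and $|\nabla\omega|\lesssim1$
elsewhere. Consequently
\[
\big(\nu_0^2-(\mu-1)^2\big)\|r^{-1}\omega g\|_{L^2}^2
\leq\|r\omega\LL g\|_{L^2}\|r^{-1}\omega g\|_{L^2}+C\|g\|_{L^2(\Ball_2)}^2.
\]
Letting $\eps\to0$, we obtain
\[
\|r^{-\mu}g\|_{L^2(\Ball_2)}\lesssim
\|r^{2-\mu}\LL g\|_{L^2(\Ball_2)}+\|g\|_{L^2(\Ball_2)}.
\]
This proves \eqref{est:weight} for $\mu=1$, and hence for all $\mu\leq1$. It also
passes from $\mu-2$ to $\mu$, so \eqref{est:weight} follows by induction.

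{\bf Step 3: conclusion.} The condition $p<p(\alpha)$ implies
$n/2-n/p<1+\nu_0$. Choose $\mu$ strictly between these two numbers, and put
$K=K_\mu+n$ and $E=\sum_{k\leq K}\|\LL^kg\|_{L^{p_0}}$. For $0<|x|\leq1$,
\eqref{est:int} and \eqref{est:weight}, the latter applied to each $\LL^kg$, give
$|g(x)|\lesssim|x|^{\mu-n/2}E$. Hence $\|g\|_{L^p(\Ball_1)}\lesssim E$. For
$|x|>1$, \eqref{est:int} gives
\[
|g(x)|\lesssim\sum_{k=0}^n\|\LL^kg\|_{L^{p_0}(\Ball(x,1/2))}.
\]
As a function of $x$, the right side has norm $\lesssim E$ in $L^{p_0}$ and in
$L^\infty$, and therefore in $L^p$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:Hs}]
Let $p<p(\alpha)$. The case $s=0$ is \eqref{est:hom}, so let $s>0$ and define $p_0$
by $n/p_0=n/p+s$. Then $(q,p_0)\in\Lambda_0$. For $j\in\Z$ put
\[
f_j=\mathbf 1_{[2^j,2^{j+1})}(\sqrt\LL)u_0,\qquad g_j(t)=e^{it\LL}f_j.
\]
By density we may assume that $u_0$ is a finite sum of the $f_j$. Define $p_\pm$ by
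$n/p_\pm=n/p\mp\eta$, with $\eta>0$ so small that $p_0<p_-<p_+<p(\alpha)$. Lemma
\ref{lem:Bern} with $\lambda=2^j$ gives, for a suitable $K$,
\[
\|g_j(t)\|_{L^{p_\pm}}\lesssim2^{\pm j\eta}c_j(t),\qquad
c_j(t)=2^{js}\sum_{k=0}^K\|e^{it\LL}(4^{-j}\LL)^kf_j\|_{L^{p_0}}.
\]
The real interpolation identity $(L^{p_-},L^{p_+})_{1/2,p}=L^p$, in the form given
by the discrete $J$-method \cite[Sections 3.2, 3.3 and 5.2]{BL}, turns these two
bounds into
\[
\Big\|\sum_jg_j(t)\Big\|_{L^p}\lesssim\Big(\sum_jc_j(t)^p\Big)^{1/p}
\leq\Big(\sum_jc_j(t)^2\Big)^{1/2}.
\]
By \eqref{est:hom}, $\|c_j\|_{L^q(\R)}\lesssim2^{js}\|f_j\|_{L^2}$. Since $q\geq2$,
Minkowski's inequality yields
\[
\|e^{it\LL}u_0\|_{L^q(\R;L^p)}^2\lesssim\sum_j2^{2js}\|f_j\|_{L^2}^2
\leq\|u_0\|_{\dot H^s_{\A,a}}^2,
\]
which is \eqref{est:Hs}.

Finally, let $\alpha<0$ and $p\geq n/|\alpha|$. As in \cite{JZ1}, the obstruction
comes from the lowest angular mode. Away from the origin,
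\begin{equation}\label{eq:mode}
\LL\big(r^\alpha h(r)\psi_0\big)
=-r^\alpha\Big(h''+\frac{2\nu_0+1}rh'\Big)\psi_0.
\end{equation}
Take $u_0=r^\alpha e^{-r^2}\psi_0(\hat x)$. The products of $u_0$ with polynomials
in $r^2$ lie in $H^1$, because $\alpha>-(n-2)/2$, and \eqref{eq:mode} maps this
class to itself. As $C_c^\infty(\R^n\setminus\{0\})$ is dense in $H^1$, it follows
that $u_0$ is in the domain of every power of $\LL$. In particular
$\|u_0\|_{\dot H^s_{\A,a}}<\infty$. By \eqref{eq:mode} again,
\[
u(t,x)=(1-4it)^{-1-\nu_0}\,r^\alpha e^{-r^2/(1-4it)}\,\psi_0(\hat x)
\]
solves $\partial_tu=i\LL u$ in $\CC(I)$ for every compact $I$. Such solutions
conserve the $L^2$ norm and so are unique, whence $u(t)=e^{it\LL}u_0$. Since
$r^\alpha\notin L^p(\Ball_1)$, we have $u(t)\notin L^p(\R^n)$ for every $t$, and
\eqref{est:Hs} fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces. An
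Introduction}, Springer, 1976.

\bibitem{BS} N. Bez and M. Sugimoto, Optimal forward and reverse estimates of
Morawetz and Kato--Yajima type with angular smoothing index, arXiv:1409.5843.

\bibitem{BM} J.-M. Bouclet and H. Mizutani, Uniform resolvent and Strichartz
estimates for Schr\"odinger equations with critical singularities, Trans. Amer.
Math. Soc. 370 (2018), 7293--7333.

\bibitem{BPST1} N. Burq, F. Planchon, J. Stalker and A. S. Tahvildar-Zadeh,
Strichartz estimates for the wave and Schr\"odinger equations with the
inverse-square potential, J. Funct. Anal. 203 (2003), 519--549.

\bibitem{BPST2} N. Burq, F. Planchon, J. Stalker and A. S. Tahvildar-Zadeh,
Strichartz estimates for the wave and Schr\"odinger equations with potentials of
critical decay, Indiana Univ. Math. J. 53 (2004), 1665--1680.

\bibitem{CDXZ} F. Cacciafesta, E. Danesi, Y. Xiong and J. Zhang, Strichartz
estimates for the massless Dirac--Coulomb equation, arXiv:2612.26605.

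\bibitem{CZ} A. P. Calder\'on and A. Zygmund, On singular integrals, Amer. J.
Math. 78 (1956), 289--309.

\bibitem{DFVV} P. D'Ancona, L. Fanelli, L. Vega and N. Visciglia, Endpoint
Strichartz estimates for the magnetic Schr\"odinger equation, J. Funct. Anal. 258
(2010), 3227--3240.

\bibitem{DGZ} P. D'Ancona, X. Gao and J. Zhang, $L^p$ bounds for wave operators
with critical electromagnetic potentials, arXiv:2609.07464.

\bibitem{EGS} M. B. Erdo\u gan, M. Goldberg and W. Schlag, Strichartz and
smoothing estimates for Schr\"odinger operators with almost critical magnetic
potentials in three and higher dimensions, Forum Math. 21 (2009), 687--722.

\bibitem{FFFP} L. Fanelli, V. Felli, M. A. Fontelos and A. Primo, Time decay of
scaling invariant electromagnetic Schr\"odinger equations on the plane, Comm.
Math. Phys. 337 (2015), 1515--1533.

\bibitem{Ho} T. Hoshiro, On weighted $L^2$ estimates of solutions to wave
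equations, J. Anal. Math. 72 (1997), 127--140.

\bibitem{IK} A. D. Ionescu and C. E. Kenig, Well-posedness and local smoothing of
solutions of Schr\"odinger equations, Math. Res. Lett. 12 (2005), 193--205.

\bibitem{JZ1} Q. Jia and J. Zhang, Strichartz estimates for the Schr\"odinger
equation in high dimensional critical electromagnetic fields, arXiv:2412.02296.

\bibitem{JZ2} Q. Jia and J. Zhang, Decay and Strichartz estimates for critical
electromagnetic wave equations on conic manifolds, arXiv:2506.09635.

\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120
(1998), 955--980.

\bibitem{Qi} M. Qi, The matrix in pieces: complete BFSS scattering at finite rank,
arXiv:2611.31649.

\bibitem{RS} I. Rodnianski and W. Schlag, Time decay for solutions of
Schr\"odinger equations with rough and time-dependent potentials, Invent. Math.
155 (2004), 451--513.

\bibitem{So} A. Soffer, Monotonic local decay estimates, arXiv:1110.6549.

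\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, 1970.

\bibitem{Su} M. Sugimoto, Global smoothing properties of generalized
Schr\"odinger equations, J. Anal. Math. 76 (1998), 191--204.

\end{thebibliography}

\end{document}
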